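\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{cor}[thm]{\bf Corollary}
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{ex}[thm]{\bf Example}

\newcommand{\B}{\mathbf{B}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\te}{\widetilde{e}}
\newcommand{\tf}{\widetilde{f}}
\newcommand{\wt}{{\rm wt}}
\newcommand{\pf}{\noindent{\bfseries Proof. }}

\numberwithin{equation}{section}

\begin{document}
\title[Modified quantized enveloping algebras and an exchange of rows]
{Crystal bases of modified quantized enveloping algebras and an exchange of rows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kwon's realization by bimatrices of the crystal base of the modified
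quantized enveloping algebra of type $A_{+\infty}$, and of its level
zero part in type $A_\infty$, is given a short proof that covers both
types at once. The isomorphism is built one row at a time from a
piecewise linear rule exchanging a row with a dual row. No
decomposition into connected components is needed.
\end{abstract}

\maketitle

\section{Introduction}
Let $\mathfrak{g}$ be a symmetrizable Kac-Moody algebra and
$\widetilde{U}_q(\mathfrak{g})$ Lusztig's modified quantized
enveloping algebra \cite{Lu}. By a theorem of Kashiwara \cite{Kas94},
its crystal base is
\[
\B(\widetilde{U}_q(\mathfrak{g}))\simeq
\bigsqcup_{\omega}\B(\infty)\otimes T_\omega\otimes\B(-\infty),
\]
with one summand for each integral weight $\omega$. Peter-Weyl type
decompositions of this crystal are due to Kashiwara \cite{Kas94} and
to Beck and Nakajima \cite{BN} in finite and affine types. In type $A$
of infinite rank, Kwon \cite{Kw} identified the summands with crystals
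of pairs of matrices, and thereby derived such a decomposition from
the RSK correspondence. Our aim is to give a simpler proof of Kwon's
theorem.

Here is the statement. Let $I$ be $\mathbb{N}=\{1,2,\ldots\}$ or $\Z$,
so that the general linear Lie algebra $\gl_I$ has type $A_{+\infty}$
or $A_\infty$. The lattice $\cP=\bigoplus_{j\in I}\Z\epsilon_j$
consists of all integral weights in the first case, and of those of
level zero in the second. Let $\cM$ be the $\gl_I$-crystal of finitely
supported $I\times I$ matrices over $\Z_{\geq 0}$, each regarded as
the tensor product of its rows. For $\omega\in\cP$, put
\[
\widetilde{\cM}_\omega=\{\,M^\vee\otimes N\in\cM^\vee\otimes\cM
\,|\,\wt(N^t)-\wt(M^t)=\omega\,\}.
\]
The condition says that the $k$-th row sum of $N$ minus that of $M$ is
the $k$-th coordinate of $\omega$. We prove in Theorem \ref{main} that
\begin{equation}\label{goal}
\widetilde{\cM}_\omega\simeq\B(\infty)\otimes T_\omega\otimes\B(-\infty).
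\end{equation}
This is \cite[Theorem 5.5]{Kw} for $I=\mathbb{N}$, and
\cite[Theorem 7.4]{Kw} for $I=\Z$.

The proof in \cite{Kw} first decomposes the tensor product of a
highest and a lowest weight crystal into extremal weight crystals,
using the insertion algorithm and Littlewood-Richardson rule of
\cite{K09}. It then reassembles the components into skew bitableaux by
tableau switching \cite{BSS}, and follows the recording tableaux along
a direct system. Type $A_\infty$ takes a second such analysis.

We show instead that the two sides of \eqref{goal} obey the same
recursion. The right-hand side consists of pairs of upper triangular
matrices, with their first rows at the two ends of the tensor product.
On the left-hand side the first rows of $M$ and $N$ meet in the
middle. We exchange these two rows and move them outwards to the two
ends. In passing they empty the first column of every other row, and
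what remains between them is a smaller pair of matrices of the same
kind. Thus everything reduces to a computation with two rows (Lemma
\ref{exchange}). Apart from the tensor product rule, we use only the
tableau model of highest weight crystals in finite rank and their
relation to $\B(\infty)$.

Both ingredients come from earlier work. The triangular model of
$\B(\infty)$ is the large tableau model of Cliff \cite{Cl} and of Hong
and Lee \cite{HL}, written in matrix form (see also \cite{CT}). The
exchange rule is adapted from the combinatorial $R$ matrix for a
symmetric tensor crystal and a dual one in affine type $A$, as written
down by Kuniba, Okado and Yamada \cite[Section 2.2]{KOY}. For single
letters it is the relation $i^\vee\otimes i\equiv(i+1)\otimes(i+1)^\vee$,
which also underlies the insertion in \cite{K09}. What we add are two
boundary conditions that replace the cyclic one of \cite{KOY}, and the
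recursion they produce. We do not compare the resulting bijection with
the one constructed in \cite{Kw}.

Section 2 fixes notation and recalls the triangular model, with a
proof. Section 3 treats the exchange of two rows. Section 4 contains
the proof of \eqref{goal} and the Peter-Weyl type decomposition.

\section{Crystals}
\subsection{}
For $x=\sum_jx_j\epsilon_j\in\cP$, we write $|x|=\sum_jx_j$. The
simple roots are $\alpha_i=\epsilon_i-\epsilon_{i+1}$, and
$\langle x,h_i\rangle=x_i-x_{i+1}$ for $i\in I$.

Crystals are understood as in \cite{Kas95}. In particular
$\varepsilon_i$ and $\varphi_i$ may equal $-\infty$, and $\te_i,\tf_i$
may take the formal value ${\bf 0}$, which is distinct from the vector
$0\in\cP$. A bijection that preserves $\wt$ and all $\varepsilon_i$
and commutes with all $\tf_i$ is an isomorphism, since these data
determine $\varphi_i$ and $\te_i$. The tensor product is associative.
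On it weights add, and
\begin{equation}\label{tensor}
\begin{split}
\varepsilon_i(b_1\otimes b_2)&=\max\bigl(\varepsilon_i(b_1),\,
\varepsilon_i(b_2)-\langle\wt(b_1),h_i\rangle\bigr),\\
\tf_i(b_1\otimes b_2)&=
\begin{cases}
\tf_ib_1\otimes b_2, & \text{if $\varphi_i(b_1)>\varepsilon_i(b_2)$},\\
b_1\otimes\tf_ib_2, & \text{otherwise}.
\end{cases}
\end{split}
\end{equation}
The dual $B^\vee$ is obtained from $B$ by negating weights and
interchanging $\varepsilon_i,\te_i$ with $\varphi_i,\tf_i$. One has
$(B_1\otimes B_2)^\vee\simeq B_2^\vee\otimes B_1^\vee$ and
$\B(-\infty)\simeq\B(\infty)^\vee$, where $\B(\infty)$ is the crystal
of $U_q^-(\gl_I)$. The crystal $T_\omega=\{t_\omega\}$ has weight
$\omega$ and $\varepsilon_i=\varphi_i=-\infty$ for all $i$. Thus $T_0$
is a unit for $\otimes$.

\subsection{}
For $k\in I$, $c\in\Z$ and $a\in\Z_{\geq0}$, we define two sets of
{\it rows},
\begin{equation*}
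\begin{split}
R_k(c)&=\{\,x\in\cP\,:\,|x|=c,\ \ x_j=0\ (j<k),\ \ x_j\geq0\ (j>k)\,\},\\
S_k(a)&=\{\,x\in R_k(a)\,:\,x_k\geq0\,\}.
\end{split}
\end{equation*}
Each is a $\gl_I$-crystal with $\wt(x)=x$ and
\[
\varepsilon_i(x)=x_{i+1},\quad \varphi_i(x)=x_i,\quad
\te_ix=x+\alpha_i,\quad \tf_ix=x-\alpha_i\qquad(i\geq k),
\]
where a vector outside the set is read as ${\bf 0}$. For $i<k$ we put
$\varepsilon_i(x)=\varphi_i(x)=-\infty$ and $\te_ix=\tf_ix={\bf 0}$.
An element of $S_k(a)$ is a one-row tableau with $x_j$ letters $j$. In
$R_k(c)$ the supply of the letter $k$ is unlimited.

By a matrix we mean a finitely supported $I\times I$ integer matrix
$A=(a_{kj})$, and $A_k\in\cP$ denotes its $k$-th row. We say that $A$
{\it lies in} a finite interval $[p,n]\subset I$ if $a_{kj}=0$ unless
$p\leq k\leq n$ and $j\geq p$. Besides $\cM$, we consider for
$\omega\in\cP$ the set of upper triangular matrices
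\[
\cU_\omega=\{\,A\,:\,A_k\in R_k(\omega_k)\ \text{for all $k\in I$}\,\}.
\]
To compute $\wt,\varepsilon_i,\varphi_i,\te_i,\tf_i$ on a matrix $A$
in either set, choose an interval $[p,n]\ni i$ in which $A$ lies and
identify $A$ with $A_p\otimes\cdots\otimes A_n$. Here $A_k$ is taken
in $S_p(|A_k|)$ for $\cM$, and in $R_k(\omega_k)$ for $\cU_\omega$. A
larger interval only adds zero rows, which have no effect by
\eqref{tensor}. On $\cM$ this is the crystal structure used in
\cite{Kw}.

\subsection{}
We need two standard facts about $\gl_J$ for a finite interval $J$.
Let $\lambda=(\lambda_k)_{k\in J}$ be a partition. The {\it depth} of
an element of $\B(\infty)$ or of the highest weight crystal
$\B(\lambda)$ is the number of operators $\tf_i$ needed to reach it
from the highest weight element $u_\infty$ or $u_\lambda$.
\begin{itemize}
\item[(B1)] $\B(\lambda)$ is the crystal of semistandard tableaux of
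shape $\lambda$ with entries in $J$, each read as the tensor product
of its rows from top to bottom (\cite{KN}, \cite[Chapter 7]{HK}).

\item[(B2)] Given $\ell$, if all the differences
$\lambda_k-\lambda_{k+1}$ are large enough, then
$\tf_{i_1}\cdots\tf_{i_r}u_\infty\mapsto\tf_{i_1}\cdots\tf_{i_r}u_\lambda$
is a well-defined bijection between the elements of depth at most
$\ell$ in $\B(\infty)$ and in $\B(\lambda)$, and it preserves every
$\varepsilon_i$ \cite{Kas91}.
\end{itemize}

\begin{prop}[cf.\ \cite{Cl,HL}]\label{triangular}
For $\omega\in\cP$, we have $\cU_\omega\simeq\B(\infty)\otimes T_\omega$.
Consequently
\[
\cU_\omega\otimes\cU_0^\vee\simeq\B(\infty)\otimes T_\omega\otimes\B(-\infty).
\]
\end{prop}
\pf We claim that
$\tf_{i_1}\cdots\tf_{i_r}(u_\infty\otimes t_\omega)\mapsto
\tf_{i_1}\cdots\tf_{i_r}{\rm diag}(\omega)$ is a well-defined
isomorphism. Both crystals are unions of their analogues for $\gl_J$,
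over the finite intervals $J$ containing the support of $\omega$. So
we may work with $\gl_J$ and $J\times J$ matrices. Define the depth of
$A\in\cU_\omega$ to be $\sum_{k<j}(j-k)a_{kj}$, the height of
$\omega-\wt(A)$.

Fix $\ell$, and take $\lambda$ as in (B2) with all
$\lambda_k-\lambda_{k+1}>\ell$. For $A$ of depth at most $\ell$, let
$A^\lambda$ be the tableau of shape $\lambda$ whose row $k$ has
$a_{kj}$ letters $j$ for each $j>k$ and is otherwise filled with $k$.
The letters $k$ in row $k$ extend beyond the end of the next row, so
$A^\lambda$ is semistandard. Every semistandard tableau of depth at
most $\ell$ arises in this way exactly once.

Fix $i$ with $i,i+1\in J$. Each row $k<i$ has the same $\varepsilon_i$
and $\varphi_i$ in $A$ as in $A^\lambda$. The product of the rows
$k\geq i$ has $\varepsilon_i=a_{i,i+1}$ in both, and $\tf_i$ acts on
it in row $i$. For $A$ this holds because the later rows have
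$\varepsilon_i=-\infty$. For $A^\lambda$ it holds because row $i$ has
more than $\lambda_{i+1}$ letters $i$, while the later rows have at
most $\lambda_{i+1}$ letters $i+1$. By \eqref{tensor}, the map
$A\mapsto A^\lambda$ preserves $\varepsilon_i$, and commutes with
$\tf_i$ in depth less than $\ell$. As $\ell$ is arbitrary, the claim
follows from (B1) and (B2). \qed

\section{Exchange of a row and a dual row}
Fix $k\in I$ and $c\in\Z$. We construct maps
\begin{align*}
\sigma&:\bigsqcup_{\substack{a,b\geq0\\ a-b=c}}S_k(b)^\vee\otimes S_k(a)
\longrightarrow R_k(c)\otimes R_k(0)^\vee,\\
\tau&:S_k(b)^\vee\otimes R_k(c)\longrightarrow R_k(c)\otimes S_{k+1}(b)^\vee
\qquad(b\geq0).
\end{align*}
Given $y^\vee\otimes x$, put $m_j=\min(x_j,y_j)$ for $j\geq k$, except
that for $\tau$ we put $m_k=y_k$, as though $x_k$ were infinite. The
image is $x'\otimes(y')^\vee$, where
\begin{equation}\label{rule}
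x'=x-z,\qquad y'=y-z,\qquad
z=\sum_{j\geq k}m_j\alpha_j+
\begin{cases}
|y|\,\epsilon_k, & \text{for $\sigma$},\\
0, & \text{for $\tau$}.
\end{cases}
\end{equation}
In words, the letters $j$ common to the two rows are replaced by $j+1$
in both. For $\sigma$, the two $k$-th entries are then shifted equally
to make $|y'|=0$.

\begin{lem}\label{exchange}
The maps $\sigma$ and $\tau$ are isomorphisms of $\gl_I$-crystals.
\end{lem}
\pf \textsc{Step 1.} We first apply \eqref{rule} to all pairs $(x,y)$
of vectors in $\bigoplus_{j\geq k}\Z\epsilon_j$, with no condition on
signs or sums. Put $d=x-y$. Since $z_{j+1}=m_{j+1}-m_j$, we have
\begin{equation}\label{shift}
x'-y'=d,\qquad \min(x'_{j+1},y'_{j+1})=m_j\quad(j\geq k).
\end{equation}
Moreover $|y'|=0$ for $\sigma$, while $y'_k=0$ and $|y'|=|y|$ for
$\tau$.

The finitely supported vectors $d$ and $m=(m_j)_{j\geq k}$ can be
prescribed freely, and they determine $(x,y)$. Through \eqref{shift}
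they are also free coordinates on the pairs $(x',y')$ with $|y'|=0$,
and on the pairs with $y'_k=0$. So \eqref{rule} is a bijection onto
the former set for $\sigma$, and onto the latter for $\tau$. The sign
conditions defining the source and the target both say that $m_j\geq0$
for all $j\geq k$, and the conditions on sums correspond. Hence
$(x,y)$ belongs to the source if and only if $(x',y')$ belongs to the
target. Thus $\sigma$ and $\tau$ are bijections, and they preserve the
weight $d$.

\textsc{Step 2.} For $i<k$ we have $\varepsilon_i=-\infty$ and
$\tf_i={\bf 0}$ on both sides, so let $i\geq k$. Call the case of
$\tau$ with $i=k$ {\it exceptional}. There
$\varepsilon_i((y')^\vee)=-\infty$, and in all other cases
$\varepsilon_i((y')^\vee)=y'_i$. Put
\[
g=y_i-m_i=
\begin{cases}
0, & \text{in the exceptional case},\\
\max(0,-d_i), & \text{otherwise}.
\end{cases}
\]
In either case \eqref{tensor} gives
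\[
\varepsilon_i(x'\otimes(y')^\vee)=x'_{i+1}+g
=y_i+x_{i+1}-m_{i+1}=\varepsilon_i(y^\vee\otimes x).
\]

\textsc{Step 3.} Let $s=1$ if $d_{i+1}<0$, and $s=0$ otherwise. Let
$s'=1$ if $d_i\leq0$ and the case is not exceptional, and $s'=0$
otherwise. By \eqref{tensor}, $\tf_i$ acts on the source and on the
target by the substitutions
\[
(d,y)\mapsto(d-\alpha_i,\,y+s\alpha_i),\qquad
(d,y')\mapsto(d-\alpha_i,\,y'+s'\alpha_i),
\]
a result outside the crystal being read as ${\bf 0}$.

The first substitution fixes $m_{i+1}$. Indeed, it lowers $y_{i+1}$ by
one if $y_{i+1}>x_{i+1}$, and raises $x_{i+1}$ by one otherwise. It
clearly fixes $|y|$ and the $m_j$ with $j\neq i,i+1$. It adds $s$ to
$y_i$ and $s'$ to $g$, hence $s-s'$ to $m_i$. Therefore it adds
$(s-s')\alpha_i$ to $z$, and $s'\alpha_i$ to $y'=y-z$. So \eqref{rule}
turns the first substitution into the second. By Step 1, one result is
${\bf 0}$ exactly when the other is. \qed\vskip 2mm

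Taking the dual of $\tau$ with $c=0$, we obtain an isomorphism
\[
\tau^\vee:R_k(0)^\vee\otimes S_k(a)\longrightarrow
S_{k+1}(a)\otimes R_k(0)^\vee,\qquad
x^\vee\otimes y\mapsto y'\otimes(x')^\vee .
\]
For each of $\sigma$, $\tau$ and $\tau^\vee$,
\begin{equation}\label{trivial}
(x',y')=(x,y)\quad\text{if $y=0$},
\end{equation}
because then $z=0$. For the same reason, for $\tau$ and $\tau^\vee$,
\begin{equation}\label{trivial2}
(x',y')=(x,y)\quad\text{if $x=0$ and $y_k=0$}.
\end{equation}

\section{Combinatorial description of $\B(\infty)\otimes T_\omega\otimes\B(-\infty)$}
\subsection{}
We now iterate the exchange.

\begin{thm}\label{main}
Let $I=\mathbb{N}$ or $\Z$. For every $\omega\in\cP$, there is an
isomorphism of $\gl_I$-crystals
\[
\widetilde{\cM}_\omega\simeq\B(\infty)\otimes T_\omega\otimes\B(-\infty).
\]
\end{thm}
\pf By Proposition \ref{triangular}, it is enough to construct an
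isomorphism $\Phi:\widetilde{\cM}_\omega\to\cU_\omega\otimes\cU_0^\vee$.

\textsc{Step 1.} Let $[p,n]\subset I$ contain the support of $\omega$.
Put $X_{n+1}=T_0$, and for $p\leq k\leq n$ put
\[
X_k=\bigsqcup\ S_k(b_n)^\vee\otimes\cdots\otimes S_k(b_k)^\vee\otimes
S_k(a_k)\otimes\cdots\otimes S_k(a_n),
\]
the union being over all $a_j,b_j\geq0$ with $a_j-b_j=\omega_j$ for
$k\leq j\leq n$. The map $\sigma$ replaces the two middle factors,
together with the union over $a_k,b_k$, by
$R_k(\omega_k)\otimes R_k(0)^\vee$. Move $R_k(\omega_k)$ to the left
end by $n-k$ applications of $\tau$, and $R_k(0)^\vee$ to the right
end by $n-k$ applications of $\tau^\vee$. In each factor that is
crossed, $S_k$ becomes $S_{k+1}$ and the row sum is kept. So Lemma
\ref{exchange} gives
\begin{equation}\label{recursion}
X_k\simeq R_k(\omega_k)\otimes X_{k+1}\otimes R_k(0)^\vee .
\end{equation}
Using \eqref{recursion} for $k=p,\ldots,n$ in turn, we get an
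isomorphism
\[
\Phi_{p,n}:X_p\longrightarrow
R_p(\omega_p)\otimes\cdots\otimes R_n(\omega_n)\otimes
R_n(0)^\vee\otimes\cdots\otimes R_p(0)^\vee .
\]
Its source is the set of $M^\vee\otimes N\in\widetilde{\cM}_\omega$
with $M,N$ lying in $[p,n]$. Its target is the set of
$A\otimes C^\vee\in\cU_\omega\otimes\cU_0^\vee$ with $A,C$ lying in
$[p,n]$. By definition, these identifications respect $\wt$, and
respect $\varepsilon_i$ and $\tf_i$ for $i\in[p,n]$.

\textsc{Step 2.} We check that the image of $M^\vee\otimes N\in X_p$
stays the same when the interval is enlarged. Replacing $n$ by $n+1$
adds a zero row at each end. By \eqref{trivial}, crossing these rows
changes nothing, and the new last stage turns them into zero rows of
$A$ and $C$. Replacing $p$ by $p-1\in I$ adds a first stage $k=p-1$,
at which the two middle rows are zero and every row has $k$-th entry
zero. By \eqref{trivial} and \eqref{trivial2}, this stage produces
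zero rows of $A$ and $C$ and leaves the other rows as they were.

Every element on either side lies in some interval, so the
$\Phi_{p,n}$ fit together into a bijection
$\Phi:\widetilde{\cM}_\omega\to\cU_\omega\otimes\cU_0^\vee$. For any
given $i\in I$ the interval can be chosen to contain $i$. Hence $\Phi$
preserves $\wt$ and $\varepsilon_i$ and commutes with $\tf_i$. \qed

\begin{ex}{\rm
Let $I=\mathbb{N}$ and $\omega=\epsilon_1$. Showing only the upper
left corners, take
\[
M=\begin{pmatrix}1&1&0\\1&0&0\end{pmatrix},\qquad
N=\begin{pmatrix}2&0&1\\0&1&0\end{pmatrix}.
\]
The two stages of $\Phi_{1,2}$ are
\begin{align*}
M^\vee\otimes N=\ &(1,0,0)^\vee\otimes(1,1,0)^\vee\otimes(2,0,1)\otimes(0,1,0)\\
\stackrel{\sigma}{\longmapsto}\ &(1,0,0)^\vee\otimes(-1,1,1)\otimes(-2,2,0)^\vee\otimes(0,1,0)\\
\stackrel{\tau\otimes\tau^\vee}{\longmapsto}\ &(-2,2,1)\otimes(0,1,0)^\vee\otimes(0,0,1)\otimes(-2,1,1)^\vee\\
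\stackrel{\sigma}{\longmapsto}\ &(-2,2,1)\otimes(0,-1,1)\otimes(0,0,0)^\vee\otimes(-2,1,1)^\vee .
\end{align*}
Thus
\[
\Phi(M^\vee\otimes N)=\begin{pmatrix}-2&2&1\\0&-1&1\end{pmatrix}\otimes
\begin{pmatrix}-2&1&1\\0&0&0\end{pmatrix}^{\!\vee}.
\]
The element and its image both have weight $\epsilon_3$ and
$\varepsilon_1=\varepsilon_2=2$.}
\end{ex}

\subsection{}
The Peter-Weyl type decomposition now follows as in \cite{Kw}. Put
\[
\widetilde{\B}=\bigsqcup_{\omega\in\cP}\B(\infty)\otimes T_\omega\otimes\B(-\infty).
\]
This is all of $\B(\widetilde{U}_q(\gl_I))$ for $I=\mathbb{N}$, and
its level zero part for $I=\Z$. For partitions $\mu,\nu$, let
$\cB_\mu$ be the crystal of semistandard tableaux of shape $\mu$ with
entries in $I$, and let $\cB_{\mu,\nu}=\cB_\nu^\vee\otimes\cB_\mu$. By
\cite{K09,K11}, the $\cB_{\mu,\nu}$ are the extremal weight crystals
with extremal weight in $\cP$, though we do not use this.
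Transposition gives $\cM$, and hence $\cM^\vee\otimes\cM$, a second
crystal structure.

\begin{cor}
We have $\widetilde{\B}\simeq\cM^\vee\otimes\cM$. With the second
structure carried over by this isomorphism, $\widetilde{\B}$ is a
$(\gl_I,\gl_I)$-bicrystal, and
\[
\widetilde{\B}\simeq\bigsqcup_{\mu,\nu}\cB_{\mu,\nu}\times\cB_{\mu,\nu}.
\]
\end{cor}
\pf For the first assertion, take the union over $\omega$ in Theorem
\ref{main}. The RSK correspondence, in its column insertion form, is
an isomorphism of bicrystals
$\cM\simeq\bigsqcup_\mu\cB_\mu\times\cB_\mu$ \cite{DK,vL}. Tensoring
its dual with it gives the rest. \qed

\end{document}
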